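# Dimension free $L^p$-bounds of spherical maximal functions associated to uniformly convex norms

Claude

*Autonomous unpublished manuscript*

**Abstract.** We extend Stein's spherical maximal theorem, with dimension free bounds, from the Euclidean norm to every uniformly convex norm of power type. No smoothness is assumed. If the power is $r$ and the dimension is $n>r$, the bound holds for $p>1+\frac{r-1}{n-1}$. For $r=2$ this is the optimal range $p>\frac n{n-1}$. The proof shows that in high dimensions the averages over spheres and over balls are close in the maximal $L^p$-norm. As a consequence, the spherical maximal theorem characterizes superreflexive Banach spaces up to renorming.

## 1. Introduction

Let $N$ be a norm on $\mathbb R^n$ with unit ball $B$ and unit sphere $S$. Let $\beta$ be the normalized Lebesgue measure on $B$, and let $\sigma$ be the cone measure on $S$, that is, the image of $\beta$ under $x\mapsto x/N(x)$. For a finite signed measure $\mu$, let $\mu_t$ be its image under $x\mapsto tx$, and put
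$$M_\mu f=\sup_{t>0}|f*\mu_t|,\qquad M_Bf=M_\beta|f|,\qquad M_Sf=M_\sigma|f|.$$
Polar coordinates give
$$\beta_t=t^{-n}\int_0^t ns^{n-1}\sigma_s\,ds, \tag{1.1}$$
so $M_Bf\le M_Sf$.

For the Euclidean norm and $n\ge3$, Stein [19] proved that $M_S$ is bounded on $L^p$ exactly when $p>\frac n{n-1}$. His method of rotations makes the bound independent of $n$, and the first dimension free estimate for $M_B$ came as a corollary [20].

That corollary has since been extended to all norms. We have
$$\|M_Bf\|_p\le C_p\|f\|_p,\qquad 1<p\le\infty, \tag{1.2}$$
with $C_p$ independent of $n$ and $N$. This is due to Bourgain [3, 4] and Carbery [7] for $p>3/2$. The full range was obtained by Müller [11] for $\ell^q$-balls with $q<\infty$, with constants depending on $q$, by Bourgain [5] for cubes, and by Sommer [17] for products of Euclidean balls. The general case is Theorem A of a recent preprint of Wang [21].

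Much less is known about the larger operator $M_S$. Sommer [17] proved dimension free bounds for products of Euclidean spheres. The classical theorems on curved hypersurfaces, such as [12, 16], require smoothness, and their constants depend on the surface and on the dimension. Some curvature is necessary, because $M_S$ is unbounded for every $p<\infty$ if $S$ contains a flat piece.

We show that the usual curvature condition of Banach space theory is enough. For $r\ge2$ and $0<\alpha\le1$, call $N$ *$(r,\alpha)$-convex* if
$$N\Big(\frac{x+y}2\Big)^r+\alpha N\Big(\frac{x-y}2\Big)^r\le\frac{N(x)^r+N(y)^r}2\qquad\text{for all }x,y. \tag{1.3}$$
Up to the value of $\alpha$, this says that the modulus of convexity is of power type $r$ (see [2]).

**Theorem 1.** *Let $N$ be an $(r,\alpha)$-convex norm on $\mathbb R^n$, where $n>r$, and let $p>1+\frac{r-1}{n-1}$. Then*
$$\|M_Sf\|_p\le C\|f\|_p$$
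*for every $f\in\mathcal S(\mathbb R^n)$, where $C$ depends only on $p$, $r$ and $\alpha$.*

The spaces $L^q$ and the Schatten classes $S^q$ are $(2,q-1)$-convex for $1<q\le2$ and $(q,1)$-convex for $2\le q<\infty$ [2]. Theorem 1 therefore applies to all their finite dimensional subspaces, and in particular to $\ell^q$-spheres. For $q\le2$ it gives the whole of Stein's range $n\ge 3$, $p>\frac n{n-1}$. We do not claim that the range is optimal when $r>2$.

A general norm has no rotations to exploit, and there is no formula for $\hat\sigma$. We therefore reverse Stein's argument and pass from balls to spheres.

**Theorem 2.** *Let $1<p<\infty$ and $0<\delta<1/r$. There are $n_0$ and $C$, depending only on $p,r,\alpha,\delta$, such that for $n\ge n_0$ and every $(r,\alpha)$-convex norm on $\mathbb R^n$,*
$$\|M_{\sigma-\beta}\|_{p\to p}\le Cn^{-\delta}\|M_B\|_{p\to p}.$$
*In particular, $\|M_B\|_{p\to p}\le\|M_S\|_{p\to p}\le(1+Cn^{-\delta})\|M_B\|_{p\to p}$.*

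The proof of Theorem 2 does not use (1.2), which enters only when we deduce Theorem 1. Thus [21] is needed only for $p\le3/2$, and not at all for $\ell^q$-spheres.

Up to renorming, hypothesis (1.3) is also necessary. Write $S_E$ for the unit sphere of a finite dimensional normed space $E$.

**Theorem 3.** *For an infinite dimensional real Banach space $X$, the following are equivalent.*

1. *$X$ is superreflexive.*
2. *$X$ has an equivalent norm with the following property. For every $p>1$ there is $n_0$ such that $\|M_{S_E}\|_{p\to p}$ is bounded uniformly over all subspaces $E\subset X$ with $n_0\le\dim E<\infty$.*
3. *For some equivalent norm, some $n\ge2$ and some $1<p<\infty$, the norms $\|M_{S_E}\|_{p\to p}$ are bounded uniformly over all $n$-dimensional subspaces $E\subset X$.*

The proof of Theorems 1 and 2 has two stages. In Section 3 we bound $M_S$ by a power of $n$. We do this by running the heat flow in each tangent plane of $S$. A single integration by parts suffices, and the second derivatives of $N$ that it produces are controlled by convexity.

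In Section 4 we remove the power of $n$. We split $\sigma-\beta$ into $O(\log n)$ frequency pieces and a remainder. Each piece is dominated pointwise by $M_S$ itself, with a factor of about $n^{-1/r}$, so these terms can be absorbed. On $L^2$ the remainder gains as large a power of $n$ as we wish, so it can be interpolated against the polynomial bound.

**Notation.** We write $\hat\mu(\xi)=\int e^{-i\langle x,\xi\rangle}d\mu(x)$, and $\Psi(D)$ for the operator with multiplier $\Psi$. The Euclidean norm is $|\cdot|$. Let $\gamma_a$ be the Gaussian density with $\hat\gamma_a(\xi)=e^{-a^2|\xi|^2}$, and put $H^*f=\sup_a\gamma_a*|f|$. Stein's semigroup theorems [18] give, for $1<p<\infty$ and independently of $n$,
$$\|H^*f\|_p+\Big\|\Big(\int_0^\infty|s\partial_se^{s\Delta}f|^2\frac{ds}s\Big)^{1/2}\Big\|_p\le C_p\|f\|_p. \tag{1.4}$$

Operator norms of maximal functions are taken over Schwartz functions. By monotone convergence, a bound for a positive maximal operator extends to nonnegative lower semicontinuous functions, such as $H^*f$.

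Constants $C$ may depend on $r$, $\alpha$ and the fixed exponents under discussion, but never on $n$ or $N$. **The letter $L$ denotes a quantity of the form $Cn^C$.** Both may change from line to line.

## 2. The geometry of uniformly convex spheres

It suffices to prove our estimates for norms that are smooth away from $0$. Indeed, put
$$N_\epsilon(x)=\Big(\int N(Tx)^r\phi_\epsilon(T)\,dT\Big)^{1/r},$$
where $\phi_\epsilon$ is a smooth probability density on the space of matrices, supported within distance $\epsilon$ of the identity. This norm satisfies (1.3) with the same constants. It is smooth near any $x_0\ne0$, as one sees by writing $x=A_xx_0$, with $A_x$ invertible and smooth in $x$, and substituting $TA_x^{-1}$ for $T$.

As $\epsilon\to0$, the associated measures converge weakly to $\beta$ and $\sigma$. Moreover, $\|M_{B_\epsilon}\|_{p\to p}\to\|M_B\|_{p\to p}$, because $N_\epsilon/N\to1$ uniformly. Fatou's lemma then transfers the estimates to $N$.

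Our operator norms are also invariant under linear changes of variables. In Sections 2–4 we may thus assume that $N$ is smooth and that $B$ is isotropic, in the sense that
$$\int\langle x,\xi\rangle^2d\beta(x)=|\xi|^2\qquad\text{for all }\xi.$$

Put $\theta=\nabla N$, and let $\Pi=\Pi(x)$ be the orthogonal projection onto $\theta(x)^\perp$. Both are homogeneous of degree $0$. For $z\in S$ we have $\langle\theta,z\rangle=1$ and $D^2N\,z=0$. The divergence theorem takes the form
$$\int\operatorname{div}v\,d\beta=n\int\langle v,\theta\rangle\,d\sigma. \tag{2.1}$$
If $v$ is homogeneous of degree $0$, then (1.1) turns this into
$$\int\operatorname{div}v\,d\sigma=(n-1)\int\langle v,\theta\rangle\,d\sigma. \tag{2.2}$$
For any smooth field $v$ defined near $S$, it follows that
$$\langle v,\theta\rangle\equiv0\quad\Longrightarrow\quad\int\operatorname{div}v\,d\sigma=0. \tag{2.3}$$
To see this, apply (2.2) to $v(x/N(x))$. The divergence of this field at $z\in S$ is $\operatorname{div}v-\langle\theta,Dv\,z\rangle$, and the last term is the radial derivative of $\langle v,\theta\rangle$.

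The first lemma is standard. Part (i) reflects the concentration theorem of Gromov and Milman [8], and we use the argument of [1]. For $r=2$, see also [10].

**Lemma 2.1.**

(i) *$|\theta|\le Cn^{-1/r}$.*

(ii) *$\int|\langle z,\xi\rangle|^k\,d(\sigma+\beta)(z)\le C_k|\xi|^k$ for every integer $k\ge1$.*

(iii) *$|z|\le Cn$ for $z\in B$, and hence $|\theta|\ge1/(Cn)$.*

*Proof.* Let $u$ satisfy $\max_B\langle u,\cdot\rangle=1$, and put $H_s=\{x\in B:\langle u,x\rangle\ge s\}$ for $0<s<1$. By (1.3),
$$\tfrac12H_s+\tfrac12(-H_s)\subset(1-\alpha s^r)^{1/r}B.$$
The Brunn–Minkowski inequality gives $\beta(H_s)\le e^{-\alpha ns^r/r}$. Therefore
$$|u|^2=4\int_0^1s\,\beta(H_s)\,ds\le Cn^{-2/r}.$$
Taking $u=\theta(z)$ proves (i).

Borell's lemma (see [6, Section 2.4]) states that $\|\langle\cdot,\xi\rangle\|_{L^k(\beta)}\le Ck|\xi|$. By (1.1), the $k$-th absolute moments of $\sigma$ and $\beta$ differ by the factor $\frac{n+k}n$. This proves (ii).

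Finally, $H_{1/2}$ contains a translate of $\frac14B$. Borell's lemma with $k=n$ gives $8^{-n}\le(Cn|u|)^n$. Thus $|u|\ge1/(Cn)$ for every such $u$, which proves (iii). $\square$

We have no pointwise bound on the curvature of $S$, so we include it in a measure. Since $N$ is convex,
$$d\nu=(1+\Delta N)\,d\sigma$$
is positive. The next lemma says that few normals are close to any given direction, even with respect to $\nu$.

**Lemma 2.2.** *Fix $m>1$ and suppose that $m\le\frac{n-1}{r-1}$. For every unit vector $\omega$ and every $\epsilon>0$,*
$$\nu\{z\in S:|\Pi(z)\omega|\le\epsilon\}\le L\min\{1,\epsilon^m\}.$$

*Proof.* Formula (2.2) with $v=\theta$ gives $\nu(S)\le L$. By symmetry, it remains to consider
$$E=\{z\in S:|\Pi\omega|\le\epsilon,\ \langle\theta,\omega\rangle\ge0\}.$$
On $E$ we have $\big|\theta/|\theta|-\omega\big|\le2\epsilon$. Let $z_0\in S$ maximize $\langle\cdot,\omega\rangle$. Since $\langle\theta(z),z+z_0\rangle\le N(z+z_0)$, inequality (1.3) gives, for $z\in E$,
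$$C^{-1}N(z-z_0)^r\le\langle\theta(z),z-z_0\rangle\le2\epsilon|\theta(z)|\,|z-z_0|\le L\epsilon N(z-z_0).$$
Thus $E$ lies in the cap $U_d=\{z\in S:N(z-z_0)\le d\}$, where $d=(L\epsilon)^{1/(r-1)}$ with $L\ge1$. We may assume that $8d\le1$, since otherwise the bound on $\nu(S)$ suffices. In particular, $\epsilon\le d\le1/8$.

For $0<a\le1$, the set $\{sz:z\in U_a,\ 1-a\le s\le1\}$ lies in $z_0+2aB$, and its $\beta$-measure is at least $a\sigma(U_a)$. Hence $\sigma(U_a)\le(4a)^{n-1}$, and
$$\sigma(U_{2d})\le(8d)^{n-1}\le(8d)^{m(r-1)}\le L\epsilon^m. \tag{2.4}$$

It remains to integrate $\Delta N$ over $E$. Write $\xi'$ for the projection of $\xi$ onto $\omega^\perp$, and consider the Hilbert norm
$$G(\xi)=\big(\epsilon^2\langle\xi,\omega\rangle^2+|\xi'|^2\big)^{1/2}.$$
It satisfies $|\nabla G|\le1$. We claim that
$$D^2G(\theta)\ge\frac1{24\epsilon|\theta|}\,\Pi\qquad\text{on }E. \tag{2.5}$$
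By homogeneity we may take $|\theta|=1$. Then $|\theta'|\le\epsilon$, $\langle\theta,\omega\rangle\ge1/2$ and $G(\theta)\le\sqrt2\epsilon$. We have
$$D^2G(\theta)[w,w]=\min_{s\in\mathbb R}\frac{G(w-s\theta)^2}{G(\theta)}.$$
Suppose that $|\Pi w|=1$. After subtracting a multiple of $\theta$, we may assume that $w\perp\omega$, and we still have $|w|\ge1$. Then
$$G(w-s\theta)^2\ge\tfrac14\epsilon^2s^2+(1-\epsilon|s|)_+^2\ge\tfrac1{16},$$
which proves (2.5).

Choose a smooth function $0\le\chi\le1$, homogeneous of degree $0$, that equals $1$ on $U_d$, vanishes on $S\setminus U_{2d}$, and satisfies $|\nabla\chi|\le L/d$ on $S$. Applying (2.2) to $v=\chi\,(\nabla G)(\theta)$ gives
$$\int\chi\operatorname{tr}\big(D^2G(\theta)D^2N\big)\,d\sigma\le\frac Ld\,\sigma(U_{2d}).$$
The integrand is nonnegative, because $G$ and $N$ are convex. By (2.4), (2.5) and $\epsilon\le d$,
$$\int_E\operatorname{tr}(\Pi D^2N)\,d\sigma\le L\epsilon^m.$$

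Finally, let $e=\theta/|\theta|$ and $w=e-|\theta|z$. Then $w\perp\theta$ and $|w|\le L$. Also $D^2N[e,e]=D^2N[w,w]$, because $D^2N\,z=0$. Thus $\Delta N\le L\operatorname{tr}(\Pi D^2N)$ on $S$, and the lemma follows. $\square$

## 3. Polynomial dependence on the dimension

Throughout this section, $m>1$ is fixed and $m\le\frac{n-1}{r-1}$. We prove the following preliminary form of Theorem 1.

**Proposition 3.1.** *If $p>1+1/m$, then $\|M_S\|_{p\to p}\le L$.*

Let $\psi$ be one of the functions $1,z_1,\dots,z_n$. We spread the mass of $\psi\sigma$ at each point by a Gaussian in the tangent plane at that point. This gives measures $\rho^s$, $s\ge0$, with
$$\widehat{\rho^s}(\xi)=\int\psi(z)\,e^{-i\langle z,\xi\rangle-s|\Pi(z)\xi|^2}d\sigma(z),\qquad\rho^0=\psi\sigma.$$

**Lemma 3.2.** *For $s>0$ there are complex measures $\rho^{s,1},\dots,\rho^{s,n}$ such that*
$$\partial_s\widehat{\rho^s}(\xi)=\sum_{k=1}^n\xi_k\,\widehat{\rho^{s,k}}(\xi). \tag{3.1}$$
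*Each of $\rho^s$ and $\rho^{s,k}$ has total variation at most $L$, and its Fourier transform is bounded by $L(1+s|\xi|^2)^{-m/2}$.*

*Proof.* Apply (2.3) to $v=\psi\,e^{-i\langle z,\xi\rangle-s|\Pi\xi|^2}\,\Pi\xi$. This yields
$$\partial_s\widehat{\rho^s}(\xi)=i\int\Big(\operatorname{div}_z(\psi\Pi\xi)-2s\psi\big\langle\Pi\xi,(\partial_{\Pi\xi}\Pi)\xi\big\rangle\Big)e^{-i\langle z,\xi\rangle-s|\Pi\xi|^2}d\sigma,$$
where $\partial_w$ denotes the derivative in $z$ in the direction $w$. The first derivatives of $\Pi$ are bounded by $C\|D^2N\|/|\theta|\le L\Delta N$. Hence (3.1) holds with
$$\widehat{\rho^{s,k}}(\xi)=\int\big(a_k(z)+s\,Q_k(z)[\Pi\xi,\Pi\xi]\big)\,e^{-i\langle z,\xi\rangle-s|\Pi\xi|^2}d\nu(z),$$
where the scalars $a_k$ and the coefficients of the quadratic forms $Q_k$ are bounded by $L$.

For fixed $z$, the integrand is the Fourier transform of a measure on the tangent plane at $z$. Its density is a combination of a Gaussian and of $s$ times its second derivatives, so its total variation is at most $L$, uniformly in $s$. Since $\nu(S)\le L$, the bounds on the total variation follow.

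All the Fourier transforms in question are bounded by
$$L\int e^{-s|\Pi\xi|^2/2}\,d\nu.$$
By Lemma 2.2 with $\omega=\xi/|\xi|$, this is at most $L(1+s|\xi|^2)^{-m/2}$. $\square$

If $m>2$, we can integrate (3.1) over $0<s<\infty$ and obtain $|\widehat{\psi\sigma}(\xi)|\le L/|\xi|$. We record the consequence for Section 4:
$$|\hat\sigma(\xi)|\le L|\xi|^{-1},\qquad|\langle\xi,\nabla\hat\sigma(\xi)\rangle|\le L\qquad(m>2). \tag{3.2}$$

To keep track of the dimension, we build the frequency decomposition from Gaussians. Fix an integer $b\ge1+m/2$. Write $y=e^{-|\xi|^2}$, and put $g(\xi)=(1-y)^b$. There is a polynomial $P$ such that
$$g(2\xi)-g(\xi)=y(1-y)^bP(y)=\Phi(\xi)\Psi(\xi),$$
where
$$\Phi=y^{1/2}(1-y),\qquad\Psi=y^{1/2}(1-y)^{b-1}P(y).$$
The functions $1-g$, $\Phi$ and $\Psi$ are fixed linear combinations of Gaussians. Since
$$\Phi(2^kD)=-\int_{4^k/2}^{3\cdot4^k/2}\partial_se^{s\Delta}\,ds,$$
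the Cauchy–Schwarz inequality and (1.4) give
$$\Big\|\Big(\sum_{k\in\mathbb Z}|\Phi(2^kD)f|^2\Big)^{1/2}\Big\|_p\le C\|f\|_p. \tag{3.3}$$

**Lemma 3.3.** *Let $1+1/m<p\le2$. There is $\varepsilon=\varepsilon(p,m)>0$ such that, for all $R\ge n^{-2}$,*
$$\Big\|\sup_{1\le t\le2}|\sigma_t*\Psi(D/R)f|\Big\|_p\le LR^{-\varepsilon}\|f\|_p.$$

*Proof.* Let $p'$ be the conjugate exponent. The assumption on $p$ allows us to choose $\lambda$ with $1/p<\lambda<1$ and $\lambda\le m/p'$. Let $\Theta$ be $\Psi$ or one of the functions $\xi_l\Psi$. We first show that
$$\|(\psi\sigma)*\Theta(D/R)f\|_p\le LR^{-\lambda}\|f\|_p\qquad(R>0). \tag{3.4}$$

The kernels of $\Theta(D)$ and $(\xi_k\Theta)(D)$ have $L^1$-norm at most $C$. Their multipliers are bounded by $C\min\{1,|\xi|^m\}$. Moreover,
$$(1+s|\xi|^2)^{-m/2}\min\{1,(|\xi|/R)^m\}\le(1+sR^2)^{-m/2}.$$
Consider the operators with multipliers
$$\widehat{\rho^s}(\xi)\,\Theta(\xi/R)\qquad\text{and}\qquad\widehat{\rho^{s,k}}(\xi)\,\frac{\xi_k}R\,\Theta(\xi/R).$$
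By Lemma 3.2, they have norm at most $L$ on $L^1$ and at most $L(1+sR^2)^{-m/2}$ on $L^2$. By the Riesz–Thorin theorem, their norm on $L^p$ is at most
$$L(1+sR^2)^{-m/p'}\le L(sR^2)^{-\lambda}.$$

We now integrate (3.1) over $0<s<1/R$. This stops the tangential smoothing at the length $R^{-1/2}$ familiar from [15]. The norm of the operator in (3.4) is therefore at most
$$LR^{-\lambda}+LR\int_0^{1/R}(sR^2)^{-\lambda}\,ds\le LR^{-\lambda},$$
as claimed.

Put $u(t)=\sigma_t*\Psi(D/R)f$. Then
$$u'(t)=-\sum_l(z_l\sigma)_t*\partial_l\Psi(D/R)f.$$
By (3.4) and scaling, for $1\le t\le2$,
$$\|u(t)\|_p\le LR^{-\lambda}\|f\|_p,\qquad\|u'(t)\|_p\le LR^{1-\lambda}\|f\|_p.$$
We combine these with the pointwise inequality
$$\sup_{1\le t\le2}|u(t)|^p\le|u(1)|^p+p\int_1^2|u|^{p-1}|u'|\,dt$$
and Hölder's inequality. The result is
$$\big\|\sup_t|u(t)|\big\|_p\le LR^{-\lambda}(1+R)^{1/p}\|f\|_p.$$
Since $1+R\le LR$, we may take $\varepsilon=\lambda-1/p$. $\square$

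To combine the dyadic scales, we use the bootstrapping device of Nagel, Stein and Wainger [13], which also underlies [7].

*Proof of Proposition 3.1.* By interpolation with $L^\infty$, we may assume that $p\le2$. Fix a finite set $I\subset\mathbb Z$. Let $M^I$ be the operator $M_S$ with $t$ restricted to $\bigcup_{k\in I}[2^k,2^{k+1}]$, and put $\mathcal M=\|M^I\|_{p\to p}$.

Choose the integer $j_0$ with $n^2\le2^{-j_0}<2n^2$. For every $k$,
$$f=(1-g)(2^{k-j_0}D)f+\sum_{j>j_0}\Psi(2^{k-j}D)\,\Phi(2^{k-j}D)f.$$
The first term involves only Gaussians $\gamma_a$ with $a\ge2^kn^2$. If $t\le2^{k+1}$ and $z\in S$, then $|tz|\le C2^kn$ by Lemma 2.1. The inequality
$$|x-tz|^2\ge(1-1/n)|x|^2-n|tz|^2$$
then gives $\gamma_a(x-tz)\le C\gamma_{a'}(x)$, where $a'=a(1-1/n)^{-1/2}$. So the first term contributes at most $CH^*f$.

Put
$$T_{j,k}h=\sup_{2^k\le t\le2^{k+1}}|\sigma_t*\Psi(2^{k-j}D)h|.$$
For a Schwartz function $f\ge0$, we have shown that
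$$M^If\le CH^*f+\sum_{j>j_0}\max_{k\in I}T_{j,k}\Phi(2^{k-j}D)f. \tag{3.5}$$
Lemma 3.3 and scaling give $\|T_{j,k}\|_{p\to p}\le L2^{-\varepsilon j}$. Since $I$ is finite, it follows that $\mathcal M<\infty$.

Fix $j$ and consider the map $(h_k)_{k\in I}\mapsto(T_{j,k}h_k)_{k\in I}$. Its norm on $L^p(\ell^p)$ is at most $L2^{-\varepsilon j}$. Its norm on $L^p(\ell^\infty)$ is at most $C\mathcal M$, because
$$\max_kT_{j,k}h_k\le CM^I\big(H^*\max_k|h_k|\big).$$
After linearizing the suprema, we may interpolate. The norm on $L^p(\ell^2)$ is then at most $L2^{-\varepsilon jp/2}\mathcal M^{1-p/2}$. Inserting this and (3.3) into (3.5), and summing over $j>j_0$, we obtain
$$\mathcal M\le C+L\mathcal M^{1-p/2}.$$
Hence $\mathcal M\le L$, uniformly in $I$. Letting $I$ increase to $\mathbb Z$ completes the proof. $\square$

## 4. Independence of the dimension

Fix $1<p<\infty$ and $0<\delta<1/r$. Put $q=(1+p)/2$, and fix $m>\max\{2,\frac1{q-1}\}$. We take $n$ so large that $m\le\frac{n-1}{r-1}$. Then (3.2) holds, and Proposition 3.1 applies on both $L^q$ and $L^p$. Put
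$$\tau=\sigma-\beta,\qquad\epsilon=\tfrac12\big(\tfrac1r-\delta\big),\qquad A=n^\epsilon,$$
and assume also that $A\ge2$.

We shall choose a large integer $K$ later. Constants that depend on $K$ are written $C_K$. **The quantities $L$ do not depend on $K$.**

Take a real $\varphi\in C_c^\infty(-1,1)$ with integral $1$ whose moments of orders $1,\dots,K-1$ vanish. For $0<h\le1/2$, define the radial mollification
$$\tau^h=\int\tau_{1+hs}\,\varphi(s)\,ds.$$
Differentiating (1.1) gives $n\tau_t=t\partial_t\beta_t$. An integration by parts in $s$ therefore shows that
$$\tau^h=-\frac1{nh}\int\beta_{1+hs}\,\chi_h(s)\,ds,\qquad\chi_h(s)=\frac d{ds}\big((1+hs)\varphi(s)\big), \tag{4.1}$$
and $\|\chi_h\|_1\le C_K$.

Let $J=\lceil K\log_2n\rceil$ and $h_j=2^{-j}/A$. Put
$$\Omega^{(0)}=\gamma_1,\qquad\Omega^{(j)}=\gamma_{2^{-j}}-\gamma_{2^{1-j}}\quad(j\ge1).$$
We decompose
$$\tau=\sum_{j=0}^J\mu^{(j)}+\mu,\qquad\mu^{(j)}=\tau^{h_j}*\Omega^{(j)}. \tag{4.2}$$
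The remainder is
$$\mu=\sum_{j=0}^J(\tau-\tau^{h_j})*\Omega^{(j)}+\big(\tau-\tau*\gamma_{2^{-J}}\big). \tag{4.3}$$

We first bound the main terms by a small multiple of the operator we want to estimate.

**Lemma 4.1.** *For $0\le j\le J$,*
$$\|M_{\mu^{(j)}}\|_{p\to p}\le C_KAn^{-1/r}\,\|M_S\|_{p\to p}.$$

*Proof.* Let $F=(H^*|f|^q)^{1/q}$. Then $H^*f\le F$, and $\|F\|_p\le C\|f\|_p$ by (1.4). It suffices to prove that
$$M_{\mu^{(j)}}f\le C_KAn^{-1/r}M_SF. \tag{4.4}$$
For $j=0$, formula (4.1) gives $M_{\mu^{(0)}}f\le C_KAn^{-1}M_BF$, which implies (4.4).

Let $j\ge1$. If $Z$ is a standard Gaussian vector and $\omega$ is a unit vector, then
$$\langle\omega,\nabla e^{s\Delta}f(x)\rangle=(2s)^{-1/2}\,\mathbb E\big[\langle\omega,Z\rangle f(x+\sqrt{2s}\,Z)\big].$$
Hölder's inequality gives $|\nabla e^{s\Delta}f|\le Cs^{-1/2}F$. Fix $t>0$ and put $a=2^{-j}t$. Then
$$f*\Omega^{(j)}_t=\operatorname{div}V,\qquad V=-\int_{a^2}^{4a^2}\nabla e^{s\Delta}f\,ds,\qquad|V|\le CaF.$$
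By (2.1) and Lemma 2.1(i), for every $u\ge t/2$,
$$|\beta_u*\operatorname{div}V|\le\frac nu\,Cn^{-1/r}\,\sigma_u*|V|\le Cn^{1-1/r}\,2^{-j}M_SF.$$
We insert this into (4.1), with $u=t(1+h_js)$. The factor $n$ cancels, and $2^{-j}/h_j=A$. This proves (4.4). $\square$

For the remainder we use Bourgain's $L^2$-lemma [3, Lemma 3], in the form for measures recorded in [17, Lemma 4.1].

**Lemma 4.2.** *Let $\mu$ be a finite signed measure with $\hat\mu\in C^1$. For $i\in\mathbb Z$, let $a_i$ and $b_i$ be the suprema of $|\hat\mu(\xi)|$ and $|\langle\xi,\nabla\hat\mu(\xi)\rangle|$ over $2^i\le|\xi|\le2^{i+2}$. Then, with an absolute constant $C$,*
$$\|M_\mu\|_{2\to2}\le C\sum_{i\in\mathbb Z}a_i^{1/2}\big(a_i^{1/2}+b_i^{1/2}\big).$$

**Lemma 4.3.** *If $K$ is large enough in terms of $p,r,\alpha,\delta$, then the measure in (4.3) satisfies $\|M_\mu\|_{p\to p}\le C_K/n$.*

*Proof.* The vanishing moments of $\varphi$ and Lemma 2.1(ii) give
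$$|\hat\tau(\xi)-\widehat{\tau^h}(\xi)|\le\int\big|1-\hat\varphi(h\langle z,\xi\rangle)\big|\,d(\sigma+\beta)(z)\le C_K(h|\xi|)^K.$$
Also $|\widehat{\Omega^{(j)}}(\xi)|\le e^{-4^{-j}|\xi|^2}$. So each term of the sum in (4.3) has Fourier transform at most $C_KA^{-K}$.

By (1.1), the estimates (3.2) hold for $\beta$ as well as for $\sigma$. Since $\hat\tau(0)=0$, we get
$$|\hat\tau(\xi)|\le L\min\{|\xi|,|\xi|^{-1}\},\qquad|\langle\xi,\nabla\hat\tau(\xi)\rangle|\le L. \tag{4.5}$$
As $1-e^{-u^2}\le u$ for $u\ge0$, the last term of (4.3) has Fourier transform at most $L2^{-J}\le Ln^{-K}$. Using $J+1\le C_Kn$, we conclude that
$$\|\hat\mu\|_\infty\le C_KLn^{-\epsilon K}.$$

The bounds (4.5) persist, up to a factor $C_K$, under radial mollification and under convolution with a Gaussian. Hence they hold for $\mu$ with $C_KL$ in place of $L$. In the notation of Lemma 4.2,
$$a_i\le C_KL\min\{n^{-\epsilon K},2^{-|i|}\},\qquad b_i\le C_KL.$$
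It follows that
$$\|M_\mu\|_{2\to2}\le C_KLn^{-\epsilon K/4}. \tag{4.6}$$

On the other hand, (4.3) shows that $M_\mu f\le C_K(J+1)M_S(H^*f)$. Proposition 3.1 therefore gives
$$\|M_\mu\|_{q\to q}+\|M_\mu\|_{\infty\to\infty}\le C_KL. \tag{4.7}$$
We interpolate (4.6) with the $L^q$-bound if $p<2$, and with the $L^\infty$-bound if $p>2$. For some $\vartheta=\vartheta(p)>0$, this yields
$$\|M_\mu\|_{p\to p}\le C_KLn^{-\vartheta\epsilon K/4}.$$
The power of $n$ in $L$ does not depend on $K$, so the lemma follows. $\square$

*Proof of Theorem 2.* Fix $K$ as in Lemma 4.3. By (4.2) and Lemmas 4.1 and 4.3,
$$\|M_\tau\|_{p\to p}\le C(\log n)\,n^{\epsilon-1/r}\|M_S\|_{p\to p}+\frac Cn\le Cn^{-\delta}\|M_S\|_{p\to p}, \tag{4.8}$$
where we used $\|M_S\|_{p\to p}\ge1$. Since $\sigma=\beta+\tau$, we obtain
$$\|M_S\|_{p\to p}\le\|M_B\|_{p\to p}+Cn^{-\delta}\|M_S\|_{p\to p}.$$
The left side is finite by Proposition 3.1. Once $Cn^{-\delta}\le1/2$, we can absorb the last term and get $\|M_S\|_{p\to p}\le2\|M_B\|_{p\to p}$. Substituting this into (4.8) proves the theorem. $\square$

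*Proof of Theorem 1.* The case $p=\infty$ is trivial. For $p<\infty$, let $n_0$ be given by Theorem 2 with $\delta=\frac1{2r}$. If $n\ge n_0$, the claim follows from Theorem 2 and (1.2).

Only finitely many dimensions remain, and they are determined by $p$, $r$ and $\alpha$. For each of them, apply Proposition 3.1 with $m=\frac{n-1}{r-1}$. The assumptions of the theorem say precisely that $m>1$ and $p>1+1/m$. $\square$

## 5. Superreflexive spaces

*Proof of Theorem 3.* Pisier [14] proved that every superreflexive space has an equivalent norm satisfying (1.3) for some $r$ and $\alpha$. This condition passes to subspaces, so Theorem 1 shows that (1) implies (2). Clearly (2) implies (3).

Now suppose that $X$ is not superreflexive. Fix any equivalent norm $N$, any $n\ge2$ and any $p<\infty$, and let $0<h<1/2$. By James's characterization of superreflexivity [9], there are $x_1,\dots,x_n$ in the unit ball of $X$ and $x_1^*,\dots,x_n^*$ in the unit ball of $X^*$ such that
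$$x_i^*(x_j)=1-h\quad\text{for }i\le j,\qquad x_i^*(x_j)=0\quad\text{for }i>j.$$
Identify $E=\operatorname{span}\{x_1,\dots,x_n\}$ with $\mathbb R^n$ through this basis. Then
$$\tfrac14\max_j|z_j|\le N(z)\le\sum_j|z_j|.$$
Hence the positive orthant has $\beta$-measure at least $c_n=1/(8^nn!)$. It is a cone, so its $\sigma$-measure is the same.

Put $u(z)=\sum_jz_j$, so that $x_1^*=(1-h)u$ on $E$. For $z\in S_E$ in the positive orthant, we have
$$1\le u(z)\le\frac1{1-h}\le1+2h.$$
Let $f$ be the indicator function of the open set
$$\{y:|u(y)|<5h,\ \max_j|y_j|<11\}.$$
Then $\|f\|_p\le C_nh^{1/p}$. Take $x\in[0,2]^n$ with $1\le u(x)\le2$, and put $t=u(x)$. For all $z$ as above we have $f(x-tz)=1$. Thus $M_{S_E}f\ge c_n$ on a set of positive measure that does not depend on $h$, and so
$$\|M_{S_E}\|_{p\to p}\ge c_n'\,h^{-1/p}.$$
Since $h$ is arbitrary, (3) fails. $\square$
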